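\documentclass[11pt, oneside]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\z}{{\bf z}}
\newcommand{\e}{{\bf e}}
\newcommand{\0}{{\bf 0}}
\newcommand{\wel}{{\text{\sc sw}}}
\newcommand{\opt}{{\text{\sc opt}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\title{Sequential Multiunit Auctions with No~Overbidding:\\ Three Buyers and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study sequential auctions of $T$ identical items among buyers who have concave valuations and never bid above their incremental values. With two buyers the price of anarchy is known to be $1-1/e$. We determine how far this guarantee extends, for pure Markov perfect equilibria. First, with three buyers the price of anarchy is still exactly $1-1/e$, and we give its exact value for every $T$. Second, the same bound holds for any number of buyers at every equilibrium whose final price is its lowest. Third, with four or more buyers the price of anarchy is $\Theta(1/T)$. With six or more buyers, this collapse occurs even for bids that survive the iterated deletion of dominated bids.
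\end{abstract}

\section{Introduction}\label{sec:intro}

A sequential multiunit auction sells $T$ copies of an item, one per round, by a first-price or second-price auction. Suppose that information is complete, valuations are concave, and nobody bids more than her incremental value for the item on sale. Ahunbay, Lucier and Vetta~\cite{ALV20} proved that with two buyers the {\em price of anarchy}, the worst ratio of equilibrium welfare to optimal welfare, is exactly $1-\frac1e$. With two buyers each round reduces to an ordinary auction and prices fall over time. A third buyer destroys both properties: a loser now cares who wins, and prices may rise~\cite{PST12,NPV19}. This paper finds the numbers of buyers for which the efficiency guarantee nevertheless survives. Our solution concept is pure Markov perfect equilibrium, and we have three results.

First, {\em with three buyers the price of anarchy is exactly $1-\frac1e$} (Theorem~\ref{thm:three}). More precisely, with $T$ items it equals $1-\lambda_T$, where
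\begin{equation}\label{eq:lambda}
\lambda_T\ =\ \max_{1\le k\le T}\ \frac kT\,(H_T-H_k)
\end{equation}
and $H_k$ is the $k$th harmonic number. So the third buyer does not worsen the guarantee for any $T$. The main step is a substitute for declining prices: an item can sell below the {\em final price} only while at least three buyers value it at that price or more.

Second, for {\em any} number of buyers, the guarantee $1-\lambda_T$ holds at every equilibrium in which no item sells below the final price (Corollary~\ref{cor:declining}). This includes every equilibrium with declining prices.

Third, three buyers is the limit. {\em With four or more buyers the price of anarchy is $\Theta(1/T)$} (Theorem~\ref{thm:collapse}). The example uses only the incremental values $0$, $2$ and $3$. With six buyers the bad equilibrium can be made undominated, in the iterated sense of Paes Leme, Syrgkanis and Tardos~\cite{PST12}. The construction also shows that the Markov assumption cannot be removed from the three-buyer theorem.

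We should say what is not proved. Our tie-breaking rules may depend arbitrarily on the current allocation but are deterministic, whereas \cite{ALV20} also allows coin flips. We do not treat three buyers who may overbid. Finally, the three-buyer theorem applies to every refinement of our equilibrium concept, but the counterexamples do not. The price of anarchy remains open for undominated equilibria with four or five buyers, and for the dropout equilibria of Section~\ref{sec:dropout} with four or more.

\subsection{Related Work}

The complete information model is due to Gale and Stegeman~\cite{GS01}, who proved that prices decline when there are two buyers. Rodriguez~\cite{Rod09} described equilibria in which one buyer acts as a monopsonist on the residual supply. The two-buyer bound of $1-\frac1e$ was proposed by Bae et al.~\cite{BBB08,BBB09}. Ahunbay et al.~\cite{ALV20} found a gap in their argument and proved the bound under no-overbidding. Ahunbay and Vetta~\cite{AV20} then proved it with overbidding allowed, again for two buyers, and the expression in~(\ref{eq:lambda}) appears in their analysis. The greedy strategy of Section~\ref{sec:greedy} comes from~\cite{ALV20}, and the tight instance of Section~\ref{sec:three} comes from~\cite{BBB09,ALV20}. We know of no earlier constant guarantee for three buyers with general concave valuations.

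Paes Leme et al.~\cite{PST12} developed the theory of multi-buyer sequential auctions. They obtained half of the optimal welfare for unit-demand buyers, and no constant fraction for submodular buyers and non-identical items. Feldman, Lucier and Syrgkanis~\cite{FLS13} extended the negative result to a mixture of additive and unit-demand buyers, also with non-identical items. Hassidim and Mansour~\cite{HM15} gave equilibria of efficiency $O(1/T)$ with identical items, but these rely on a buyer threatening to bid far above its value. Narayan, Prebet and Vetta~\cite{NPV19} showed that prices can rise with three buyers, although this was very rare in their experiments.

In our counterexample, strong buyers give up a long run of items in return for a reward at the end. This idea is used in~\cite{FLS13}, and is familiar from finitely repeated games~\cite{BK85}. The new task is to build the rewards and penalties from identical items, without overbidding, and with strategies that do not remember the order of past sales.

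\subsection{Overview of the Paper}

Section~\ref{sec:model} defines the auction and its equilibria. Section~\ref{sec:greedy} gives the utility that a greedy buyer can secure against any number of rivals. Section~\ref{sec:final} proves the structural theorem on the final price. Section~\ref{sec:three} deduces the price of anarchy for three buyers, and Section~\ref{sec:four} treats four or more.

\section{Multi-Buyer Sequential Auctions}\label{sec:model}

There are $n\ge2$ buyers and $T$ items. Buyer~$i$ has {\em incremental values} $v_i(1)\ge v_i(2)\ge\dots\ge0$, with $v_i(k)=0$ for $k>T$. Her value for $k$ items is $V_i(k)=\sum_{j\le k}v_i(j)$.

\subsection{An Extensive-Form Game}

A {\em node} $\x\in\mathbb Z_{\ge0}^n$ lists the number of items that each buyer has won, and $t=t(\x)=T-\sum_ix_i$ items remain. The node is {\em terminal} if $t=0$. It is a {\em decision node} if $t\ge1$, and then its {\em children} are the nodes $\x+\e_i$. Following~\cite{ALV20}, we write $v_i(k|\x)=v_i(x_i+k)$ and $V_i(k|\x)=V_i(x_i+k)-V_i(x_i)$.

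An {\em outcome} at a decision node $\x$ consists of a winner $w=w(\x)$, a runner-up $r=r(\x)\ne w$ and a price $p(\x)\ge0$. Given an outcome at each decision node, the {\em forward utilities} are zero at terminal nodes, and elsewhere
\[
u_w(\x)=v_w(1|\x)-p(\x)+u_w(\x+\e_w),\qquad u_i(\x)=u_i(\x+\e_w)\quad(i\ne w).
\]

\subsection{Equilibria with No-Overbidding}

The outcomes form an {\em equilibrium} if the following hold at every decision node.
\begin{itemize}
\item[(E1)] $p(\x)\le v_w(1|\x)$ and $p(\x)\le v_r(1|\x)$.
\item[(E2)] If $v_i(1|\x)>p(\x)$ then $u_i(\x)\ge v_i(1|\x)-p(\x)+u_i(\x+\e_i)$.
\item[(E3)] If $p(\x)>0$ then $u_w(\x)\ge u_w(\x+\e_r)$.
\end{itemize}
Thus nobody overbids, nobody gains by outbidding the winner, and the winner does not gain by withdrawing. For $i=w$, condition (E2) holds automatically with equality. By (E1), all forward utilities are non-negative.

These conditions describe exactly the pure Markov perfect equilibria of the first-price auction in which buyer~$i$ bids in $[0,v_i(1|\x)]$ and ties are broken by some priority order at each node. Indeed, in such an equilibrium a positive winning bid must be matched, or the winner would lower it. Taking $r$ to be the buyer who would win if $w$ withdrew gives (E1)--(E3). Conversely, let $w$ and $r$ bid $p(\x)$, let everyone else bid zero, and give first priority to $w$ and second to $r$. Then no one-shot deviation is profitable, under either the first-price or the second-price rule.

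The {\em equilibrium path} from $\x$ follows the winners to a terminal node. The price of its last sale is its {\em final price}. The {\em welfare} $\wel$ is $\sum_iV_i(x_i)$ at the end of the path from $\0$, and $\opt$ is the maximum of this sum over terminal nodes. The {\em efficiency} is $\wel/\opt$, taken to be $1$ if $\opt=0$. The price of anarchy is the infimum of the efficiency over valuations and equilibria.

\subsection{Dropout Bids}\label{sec:dropout}

The most that buyer~$i$ can and will pay to keep the current item from buyer~$j$ is
\[
W_{ij}(\x)\ =\ \min\big\{\,v_i(1|\x),\ v_i(1|\x)+u_i(\x+\e_i)-u_i(\x+\e_j)\,\big\}.
\]

\noindent{\sc Example 1:} Take two items and three buyers with incremental values $(10,10)$, $(6,0)$ and $(1,0)$. Buyer~$1$ wins the second item at price $1$ if buyer~$2$ won the first, and at price $6$ otherwise. So at the first node $W_{13}=10$ but $W_{12}=5$. There is an equilibrium in which buyer~$2$ wins the first item at price $5$. Its final price is $1$ and its efficiency is $16/20$.

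\medskip

A set $S$ of buyers {\em sustains} the price $q$ if every $i\in S$ has some $j\in S\setminus\{i\}$ with $W_{ij}\ge q$. The {\em dropout bid} $\beta_i(\x)$ is the highest price sustained by a set containing $i$, or zero if that price is negative. When bids are not capped, $[0,\beta_i]$ is the set of bids that survive the iterated deletion of weakly dominated strategies in a round of the first-price auction~\cite{PST12,NPV19}. This motivates two definitions. An equilibrium is {\em undominated} if $p\le\min\{\beta_w,\beta_r\}$ at every node. It is a {\em dropout equilibrium} if, in addition, $p=\max_i\beta_i$ at every node. With two buyers, the dropout equilibria are the equilibria of~\cite{ALV20} with deterministic tie-breaking. A sufficient condition for an outcome to be undominated is
\begin{equation}\label{eq:mutual}
p=0\qquad\text{or}\qquad\min\{W_{wr},W_{rw}\}\ge p .
\end{equation}
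Note that (\ref{eq:mutual}) also implies (E1) and (E3).

In our constructions we prescribe outcomes only on a set $\mathcal N$ of nodes. A prescription is {\em valid} if (E1)--(E3) hold on $\mathcal N$, and every child needed to compute the utilities and check these conditions is terminal or lies in $\mathcal N$. The next lemma adapts the existence argument of~\cite{PST12}.

\begin{lemma}\label{lem:extend}
A valid prescription extends to an equilibrium in which $p=\beta_w=\beta_r=\max_i\beta_i$ at every other decision node. In particular, equilibria exist.
\end{lemma}
\begin{proof}
Treat the other nodes in order of increasing $t$. At such a node let $p=\max_i\beta_i$, and draw an arc $i\to j$ whenever $W_{ij}>p$. There is no cycle, since a cycle would sustain a higher price. If $p>0$, let $S$ be the union of the sets that sustain $p$. If $p=0$, let $S$ contain every buyer. Choose $w\in S$ with no arc entering it from $S$. No arc enters $w$ from a buyer $i\notin S$ either, since $S\cup\{i\}$ would then sustain $p$. So $W_{iw}\le p$ for all $i\ne w$, which gives (E2). If $p>0$, choose $r\in S$ with $W_{wr}\ge p$; then (E1) and (E3) hold. If $p=0$, any $r\ne w$ will do. The utilities on $\mathcal N$ are unaffected by these choices.
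\end{proof}

\section{Greedy Bidding Strategies}\label{sec:greedy}

A buyer who is prepared to pay $q$ in every round loses only to rivals whose incremental values exceed $q$. This is the greedy strategy of~\cite{ALV20}, and it works against any number of rivals.

\begin{lemma}\label{lem:greedy}
Let $q\ge0$ and $0\le k\le t(\x)$. Suppose that at most $t(\x)-k$ of the values $v_j(h|\x)$, with $j\ne i$ and $h\ge1$, exceed $q$. Then, at any equilibrium,
\[
u_i(\x)\ \ge\ V_i(k|\x)-kq .
\]
\end{lemma}
\begin{proof}
Use induction on $t$. If $k=0$ or $v_i(1|\x)\le q$ then the right-hand side is at most zero and we are done. So assume $k\ge1$ and $v_i(1|\x)>q$.

If $p(\x)\le q$ then (E2) gives $u_i(\x)\ge v_i(1|\x)-q+u_i(\x+\e_i)$. Apply the induction hypothesis at $\x+\e_i$ with $k-1$ in place of $k$.

If $p(\x)>q$, let $j=w$ when $w\ne i$, and let $j=r$ otherwise. Then $u_i(\x)\ge u_i(\x+\e_j)$, by definition in the first case and by (E3) in the second. Also $v_j(1|\x)>q$ by (E1). So on moving to $\x+\e_j$, the supply and the number of rival values above $q$ both fall by one. Apply the induction hypothesis there with the same $k$.
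\end{proof}

\section{The Final Price}\label{sec:final}

The last round is an ordinary single-item auction.

\begin{claim}\label{cl:last}
If $t(\x)=1$ then $v_i(1|\x)\le p(\x)$ for all $i\ne w$, with equality for $i=r$.
\end{claim}
\begin{proof}
A loser has forward utility zero, so by (E2) her value does not exceed the price. Equality for $r$ follows from (E1).
\end{proof}

Prices need not be monotone along an equilibrium path. However, the final price is a floor as soon as only two buyers can afford it.

\begin{theorem}\label{thm:floor}
Let $\theta$ be the final price of the equilibrium path from a decision node $\x$. If at most two buyers have $v_i(1|\x)\ge\theta$, then $p(\x)\ge\theta$.
\end{theorem}

Suppose that the theorem fails at $\x$. Incremental values only fall, so its hypothesis holds at every later node of the path. We may therefore assume that $\x$ is the {\em last} node of the path with price below $\theta$. Then $\theta>0$ and $t=t(\x)\ge2$. Let $\y=\x+\e_{w(\x)}$, and let $P$ be the equilibrium path from $\y$. Every price on $P$ is at least $\theta$.

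Name the winner and the runner-up of the last round buyer~$1$ and buyer~$2$, respectively. By (E1) they are the two buyers with $v_i(1|\x)\ge\theta$. Hence, for every decision node $\z\ge\x$, on or off the path,
\begin{equation}\label{eq:pair}
p(\z)\ge\theta\ \Longrightarrow\ \{w(\z),r(\z)\}=\{1,2\}.
\end{equation}
Let buyer~$i\in\{1,2\}$ win $k_i$ items along $P$. Then $k_1\ge1$ and $k_1+k_2=t-1$. By Claim~\ref{cl:last} and the bound on the prices along $P$,
\begin{equation}\label{eq:onpath}
v_2(k_2+1|\y)=\theta,\qquad u_i(\y)\le V_i(k_i|\y)-k_i\theta\quad(i=1,2).
\end{equation}
We reach a contradiction through two claims. The first uses the greedy strategy of buyer~$1$.

\begin{claim}\label{cl:one}
Buyer~$1$ wins at $\x$.
\end{claim}
\begin{proof}
Suppose not. Then (\ref{eq:onpath}) gives $u_1(\x)=u_1(\y)\le V_1(k_1|\x)-k_1\theta$. At $\x+\e_1$ there remain $k_1+k_2$ items. There, buyer~$2$ has at most $k_2+1$ incremental values above $\theta$, by~(\ref{eq:onpath}), and the other rivals of buyer~$1$ have none. So Lemma~\ref{lem:greedy} applies with $k=k_1-1$ and $q=\theta$. Together with (E2) it yields
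\[
u_1(\x)\ \ge\ v_1(1|\x)-p(\x)+V_1(k_1-1|\x+\e_1)-(k_1-1)\theta\ >\ V_1(k_1|\x)-k_1\theta,
\]
a contradiction.
\end{proof}

The second claim considers a deviation in which buyer~$2$ takes every cheap item and concedes every expensive one. Either this leads back to $P$ at a lower cost, or it brings buyer~$2$ more items than $P$ does. This is where the Markov property is used.

\begin{claim}\label{cl:two}
Buyer~$1$ does not win at $\x$.
\end{claim}
\begin{proof}
Suppose she does. Then $v_2(k_2+1|\x)=\theta$ by~(\ref{eq:onpath}). Define a walk $Q$ from $\x$ that moves from $\z$ to $\z+\e_2$ if $p(\z)<\theta$, and to $\z+\e_1$ otherwise. Stop $Q$ as soon as it reaches a node of $P$ or buyer~$2$ has gained $k_2+1$ items.

One of these events must occur. After the first round $Q$ is at $\x+\e_2$ and $P$ is at $\x+\e_1$, so buyer~$2$ holds one more item on $Q$ than on $P$. This lead changes by at most one in each round. Only buyers~$1$ and~$2$ gain items on $P$ and $Q$, so if the lead becomes zero then the two are at the same node. If it never does, then buyer~$2$ gains more than $k_2$ items on $Q$ by the end of the auction.

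Let $Q$ stop at $\z^*$, with buyer~$2$ having gained $k\ge1$ items. At every earlier node $\z$ of $Q$ we have $v_2(1|\z)\ge\theta$. If $p(\z)<\theta$ then (E2) gives $u_2(\z)>v_2(1|\z)-\theta+u_2(\z+\e_2)$. If $p(\z)\ge\theta$ then (\ref{eq:pair}) and (E3) give $u_2(\z)\ge u_2(\z+\e_1)$. Summing along $Q$,
\begin{equation}\label{eq:walk}
u_2(\x)\ >\ V_2(k|\x)-k\theta+u_2(\z^*).
\end{equation}
Suppose $\z^*$ lies on $P$. Then buyer~$2$ buys exactly $k$ items on the equilibrium path from $\x$ to $\z^*$, each at a price of at least $\theta$. This contradicts~(\ref{eq:walk}). Otherwise $k=k_2+1$. As $v_2(k_2+1|\x)=\theta$, inequality~(\ref{eq:walk}) then gives $u_2(\y)=u_2(\x)>V_2(k_2|\y)-k_2\theta$, contradicting~(\ref{eq:onpath}).
\end{proof}

Claims~\ref{cl:one} and~\ref{cl:two} are incompatible, which proves Theorem~\ref{thm:floor}. With three buyers the theorem does not bound every price, but it does bound the value of every winner.

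\begin{corollary}\label{cor:values}
If $n\le3$ then every item on the equilibrium path is won by a buyer whose incremental value for it is at least the final price.
\end{corollary}
\begin{proof}
If the winner at $\x$ has $v_w(1|\x)<\theta$, then at most two buyers have $v_i(1|\x)\ge\theta$. So $p(\x)\ge\theta>v_w(1|\x)$ by Theorem~\ref{thm:floor}, contradicting (E1).
\end{proof}

\section{The Price of Anarchy with Three Buyers}\label{sec:three}

We first record the behaviour of the quantity $\lambda_T$ defined in~(\ref{eq:lambda}).

\begin{claim}\label{cl:lambda}
The sequence $\lambda_T$ is non-decreasing and tends to $1/e$.
\end{claim}
\begin{proof}
Put $f(k,K)=\frac kK(H_K-H_k)$. Expanding the right-hand side shows that
\[
f(k,K)\ =\ \Big(1-\frac kK\Big)f(k,K+1)+\frac kK\,f(k+1,K+1),
\]
so $\lambda_K\le\lambda_{K+1}$. Also $f(k,K)\le\frac kK\ln\frac Kk\le\frac1e$, and $f(\lceil K/e\rceil,K)\to\frac1e$.
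\end{proof}

The conclusion of Corollary~\ref{cor:values} lets us treat all the rivals of the last winner as a single buyer.

\begin{lemma}\label{lem:merge}
Let $n$ be arbitrary. Suppose that every item on the equilibrium path from $\0$ is won at an incremental value of at least the final price $\theta$. Then $\wel\ge(1-\lambda_T)\cdot\opt$.
\end{lemma}
\begin{proof}
Let buyer~$1$ win the last round, and $k\ge1$ items in total. List the incremental values of all the other buyers as $\omega(1)\ge\omega(2)\ge\cdots$, and put
\[
F(\ell)\ =\ V_1(\ell)+\sum_{j=1}^{T-\ell}\omega(j)\qquad(0\le\ell\le T).
\]
By concavity, $\opt=\max_\ell F(\ell)$. The other buyers win their $T-k$ items at values of at least $\theta$. By Claim~\ref{cl:last}, their remaining values are at most $\theta$. Hence $\wel=F(k)$ and $\omega(T-k+1)\le\theta\le v_1(k)$. The increments $F(\ell)-F(\ell-1)=v_1(\ell)-\omega(T-\ell+1)$ are non-increasing, and are non-negative at $\ell=k$. So $\opt=F(K)$ for some $K\ge k$, and we may assume $K>k$.

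Let $\nu=\frac{V_1(K)-V_1(k)}{K-k}$. For $k<\ell\le K$, apply Lemma~\ref{lem:greedy} with $\ell$ items and $q=\omega(T-\ell+1)$:
\[
V_1(k)\ \ge\ u_1(\0)\ \ge\ V_1(\ell)-\ell\cdot\omega(T-\ell+1).
\]
Concavity gives $V_1(\ell)-V_1(k)\ge(\ell-k)\nu$, and so $\omega(T-\ell+1)\ge\nu(1-k/\ell)$. Therefore
\[
\opt-\wel\ =\ (K-k)\nu-\sum_{\ell=k+1}^K\omega(T-\ell+1)\ \le\ \nu k\,(H_K-H_k).
\]
Concavity also gives $\nu\le V_1(K)/K\le\opt/K$. Thus $\opt-\wel\le\lambda_K\cdot\opt\le\lambda_T\cdot\opt$, by Claim~\ref{cl:lambda}.
\end{proof}

By (E1), a winner's value is at least the price she pays. This gives a guarantee for any number of buyers.

\begin{corollary}\label{cor:declining}
For every $n$, an equilibrium whose path has no price below the final price has efficiency at least $1-\lambda_T\ge1-\frac1e$. \qed
\end{corollary}

For three buyers no assumption on the prices is needed.

\begin{theorem}\label{thm:three}
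With two or three buyers and $T$ items, the price of anarchy is exactly $1-\lambda_T$. Over all $T$, it is exactly $1-\frac1e$. The same is true for undominated equilibria and for dropout equilibria.
\end{theorem}
\begin{proof}
Corollary~\ref{cor:values} and Lemma~\ref{lem:merge} show that every equilibrium has efficiency at least $1-\lambda_T$.

For tightness we use the instance of~\cite{BBB09,ALV20}. Let $k$ attain the maximum in~(\ref{eq:lambda}). For $j\le T$, put $v_1(j)=1$ and $v_2(j)=\max\{0,1-\frac{k}{T-j+1}\}$, and let any other buyer have zero values. Consider the nodes at which only buyers~$1$ and~$2$ hold items. Set $p(\x)=v_2(1|\x)$. Let buyer~$2$ win if $x_1=0$ and $t>k$, let buyer~$1$ win otherwise, and let the other of the two be the runner-up. At these decision nodes,
\[
u_2(\x)=0,\qquad u_1(\x)=\min\Big\{t,\ \frac{kt}{T-x_2}\Big\}.
\]
Indeed, once buyer~$1$ wins she keeps winning at the same price, and where buyer~$2$ wins both sides of the second formula equal $k$. So $u_1(\x)=1-p(\x)+u_1(\x+\e_1)$, which is (E2). Since $t\le T-x_2$, we also have $u_1(\x)\ge u_1(\x+\e_2)$. Hence $W_{12}\ge p(\x)=W_{21}$, and (\ref{eq:mutual}) holds. No higher price is sustained, as only buyer~$1$ can have a value above $p(\x)$. By Lemma~\ref{lem:extend}, this prescription extends to a dropout equilibrium. It has $\opt=T$ and
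\[
\wel\ =\ k+\sum_{t=k+1}^T\Big(1-\frac kt\Big)\ =\ (1-\lambda_T)\,T .
\]
The statement over all $T$ follows from Claim~\ref{cl:lambda}.
\end{proof}

The prices in this example decline, so Corollary~\ref{cor:declining} is also tight for every $n$ and $T$.

\section{The Price of Anarchy with Four or More Buyers}\label{sec:four}

We now show that the guarantee disappears with a fourth buyer. A {\em history-dependent} equilibrium is defined like an equilibrium, with sequences of winners in place of nodes. Lemma~\ref{lem:extend} applies to it without change.

\begin{theorem}\label{thm:collapse}
For every $n$, every equilibrium has efficiency at least $1/T$. Moreover, for every $T$ there are concave valuations with:
\begin{itemize}
\item[(a)] an equilibrium of efficiency at most $30/T$, if $n\ge4$;
\item[(b)] an undominated equilibrium of efficiency at most $54/T$, if $n\ge6$;
\item[(c)] an undominated history-dependent equilibrium of efficiency at most $18/T$, if $n\ge3$.
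\end{itemize}
\end{theorem}

The first statement is a standard argument; compare~\cite{HM15}. Let $i$ maximise $v_i(1)$, so that $\opt\le T\cdot v_i(1)$. If the first winner has value $v_i(1)$ then $\wel\ge v_i(1)$. Otherwise that winner is a different buyer, with value at least $p(\0)$, and $u_i(\0)\ge v_i(1)-p(\0)$ by (E2). Again $\wel\ge v_i(1)$.

\subsection{The Auction}

Take $m=3$ for (a), $m=5$ for (b) and $m=2$ for (c). There are $m$ {\em large} buyers $1,\dots,m$, with indices read modulo $m$. Each has incremental value $3$ for her first eight items and $2$ for her further items. Buyer~$0$ has zero values. So do any remaining buyers, who hold no items at the nodes we prescribe. Put $t_0=8m-4$. We assume $T\ge t_0$, since otherwise the claimed bounds exceed $1$.

In the equilibrium, buyer~$0$ takes the first $T-t_0$ items for nothing. Each large buyer then receives two free items. One of them receives a third, and pays for it in the final phase. Any other large buyer who took a third free item would pay in the same way, and this threat holds the arrangement together.

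For a large buyer $i$ at a node $\x$, define
\[
d_i=\max\{8-x_i,0\},\qquad s=\sum_{j=1}^md_j-t,\qquad g_i=d_i-s,\qquad\delta_i=d_i-u_i .
\]
We call $i$ {\em keen} if $d_i\ge1$, that is, if her incremental value is $3$. The number $s$ is the shortage of items relative to keen demand. We call $i$ {\em exposed} if $s\ge1$ and $g_i\ge1$. When a keen buyer $i$ wins, $d_i$ and $g_i$ fall by one, while $s$ and the other $g_j$ are unchanged. The {\em shortfall} $\delta_i$ compares her utility with that of buying $d_i$ items at price $2$.

If $i$ is keen, then
\begin{equation}\label{eq:W}
W_{ij}(\x)=\min\{3,\ 2+\delta_i(\x+\e_j)-\delta_i(\x+\e_i)\}.
\end{equation}
If the winner is keen, then $\delta_w(\x)=\delta_w(\x+\e_w)+p(\x)-2$, while $\delta_i(\x)=\delta_i(\x+\e_w)$ for $i\ne w$. For a keen buyer and a price below $3$, condition (E2) reads $\delta_i(\x)\le\delta_i(\x+\e_i)+p(\x)-2$.

A {\em contest} is an outcome with price $3$ in which $w$ and $r$ are keen. At a contest, (E1) and (E2) are automatic. By~(\ref{eq:W}), the two inequalities $W_{wr}\ge3$ and $W_{rw}\ge3$ become
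\begin{align}
\delta_w(\x+\e_r)&\ \ge\ \delta_w(\x+\e_w)+1,\label{eq:winner}\\
\delta_r(\x+\e_w)&\ \ge\ \delta_r(\x+\e_r)+1.\label{eq:runner}
\end{align}
So (\ref{eq:winner}) gives (E3), and together they give~(\ref{eq:mutual}). Only two children are involved in checking a contest.

An {\em endgame node} has $x_0=T-t_0$ and $x_i\le8$ for all large $i$. At such a node $s=4$ and $g_i=4-x_i\le4$.

\subsection{Standard Play}

We first describe how the large buyers play when no items are given away. When there is a shortage, one exposed buyer bears all of it, and she is selected by a {\em ranking}. This assigns to each large buyer numbers $\rho_i(1)\le\rho_i(2)\le\cdots$, with $\rho_i(h)=-\infty$ for $h\le0$. The current rank of buyer $i$ is $\rho_i(g_i)$, and equal ranks are ordered by index. We use two kinds.
\begin{itemize}
\item The {\em laggard ranking} is $\rho_i(h)=h$ if $s=1$, and $\rho_i(h)=h+\frac{i}{m+1}$ if $s\ge2$.
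\item A {\em priority ranking} gives the buyers distinct ranks that do not depend on $h\ge1$. It is used only at endgame nodes. If a large buyer who is not keen wins, play switches to the laggard ranking.
\end{itemize}
If some buyer is exposed, the {\em victim} $c$ is the highest-ranked one. For $i\ne c$, put
\[
N_i\ =\ \big|\{h\le g_i:\ \rho_i(h)>\rho_c(g_c-1)\}\big| .
\]
Under the laggard ranking $N_i\le1$. Under a priority ranking $N_i=0$ if $g_c\ge2$, and $N_i=\max\{g_i,0\}$ if $g_c=1$. In either case $N_i\le s$.

{\em Standard play} is defined by four rules. Winners and runners-up are always large buyers, and free choices are made by least index.
\begin{itemize}
\item[(S1)] If $s\le0$, the price is $2$, and the winner is keen if possible.
\item[(S2)] If $s\ge1$ and nobody is exposed, two keen buyers hold a contest.
\item[(S3)] If there is a victim and every $N_i$ is zero, the price is $2$. If some buyer other than $c$ is keen, such a buyer wins and $c$ is the runner-up. Otherwise $c$ wins.
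\item[(S4)] If there is a victim and some $N_i$ is positive, there is a contest. The highest-ranked exposed buyer other than $c$ wins, and $c$ is the runner-up.
\end{itemize}

\begin{lemma}\label{lem:standard}
Standard play is valid and satisfies~(\ref{eq:mutual}). The shortfalls are non-negative. They are zero in case (S1), and equal $d_i$ in case (S2). In cases (S3) and (S4), $\delta_c=s$ and $\delta_i=N_i$ for $i\ne c$.
\end{lemma}
\begin{proof}
Every price is at least $2$. So $\delta_i\ge0$, and a buyer who is not keen has zero utility throughout. Hence only keen buyers need to be checked in (E2), and $W_{rw}=2$ whenever $r$ is not keen. We use induction on $t$. At terminal nodes nobody is exposed and the formulas for (S1) and (S2) hold.

{\em Case (S1).} The winner's child has $s\le0$, because if nobody is keen then $s=-t<0$. The child of each keen buyer also has $s\le0$. So all shortfalls vanish at these children and at $\x$. This gives (E2) and $W_{rw}\ge2$. We have $W_{wr}\ge2$ by~(\ref{eq:W}) if $w$ is keen, and trivially otherwise.

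{\em Case (S2).} For each $i$, the inequality $g_i\le0$ says that $\sum_{j\ne i}d_j\ge t\ge1$. So two keen buyers exist. All utilities vanish at their children, and hence at $\x$, and $W_{wr}=W_{rw}=3$.

In the last two cases, a win by a keen buyer $i\ne c$ leaves $c$ the victim. It lowers $N_i$ by one if $N_i>0$, and changes no other $N_j$.

{\em Case (S3).} We first show that $\delta_c(\x+\e_c)=s$. If $g_c=1$, then nobody is exposed at $\x+\e_c$, and there $\delta_c=d_c=s$. If $g_c\ge2$, then $c$ still has maximum rank at $\x+\e_c$. Either she is still the victim, or she is tied with the new victim. A tie occurs only when $s=1$, and then her shortfall is $N_c=1=s$.

The formulas at $\x$ follow, and (E2) holds with equality for each keen buyer. If $w\ne c$, then (\ref{eq:W}) gives $W_{cw}=2$ and $W_{wc}\ge2$. If $w=c$, then $u_c(\x)=g_c=t>u_c(\x+\e_r)$, since each item yields a profit of at most $1$. So $W_{cr}\ge2=W_{rc}$.

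{\em Case (S4).} Here $N_w\ge1$ and $\delta_w(\x+\e_w)=N_w-1$, which gives the formulas at $\x$. At $\x+\e_c$ the victim is $w$. So $\delta_w(\x+\e_c)=s\ge N_w$, which is~(\ref{eq:winner}). Since $\delta_c(\x+\e_w)=s$, inequality~(\ref{eq:runner}) asks that $\delta_c(\x+\e_c)\le s-1$. Under a priority ranking $g_c=1$, so $\delta_c(\x+\e_c)=0$. Under the laggard ranking with $s=1$ we have $g_w=g_c$, so again $\delta_c(\x+\e_c)=0$. Under the laggard ranking with $s\ge2$ we have $\delta_c(\x+\e_c)\le1$.
\end{proof}

\subsection{Penalties}

{\em Face $i$} is the set of endgame nodes with $g_i=1$ and $g_j\ge2$ for all large $j\ne i$. These are the nodes at which buyer~$i$ has three items and the other large buyers have at most two. We say that an endgame node {\em penalises} buyer~$i$ if
\begin{equation}\label{eq:penalty}
\delta_i=4\qquad\text{and}\qquad\delta_j=\max\{g_j,0\}\quad\text{for all large }j\ne i .
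\end{equation}
By Lemma~\ref{lem:standard}, standard play with a priority ranking penalises its victim $i$ whenever $g_i=1$. The difficulty is to penalise each buyer on her own face using a {\em single} Markov prescription. We arrange the buyers in a cycle so that the penalty paths do not meet.

In both claims below, nodes with $x_0=T-t_0$ and some large $x_i>8$ receive standard play with the laggard ranking. No outcome is prescribed yet at endgame nodes where every $g_i\ge2$.

\begin{claim}\label{cl:m3}
For $m=3$ there is a valid prescription under which face $i$ penalises buyer~$i$, for each $i$.
\end{claim}
\begin{proof}
At endgame nodes with at most one exposed buyer, use standard play. If buyer~$i$ is the one exposed buyer, then (\ref{eq:penalty}) holds.

If exactly two buyers are exposed, they are $i$ and $i+1$ for a unique $i$. Let $i+1$ win a contest with runner-up $i$. By induction on $g_{i+1}$, these nodes penalise $i$. At $\x+\e_i$ the shortfall of buyer~$i+1$ is $g_{i+1}$ or $4$, so (\ref{eq:winner}) holds.

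Finally, suppose all three are exposed, with $g_i=1$ and $g_{i+1}\ge2$. At most one $i$ has this property. Let $i+2$ win a contest with runner-up $i$. By induction on $g_{i+2}$, these nodes penalise $i$. At $\x+\e_i$ the exposed buyers are $i+1$ and $i+2$, so $\delta_{i+2}(\x+\e_i)=g_{i+2}$ and (\ref{eq:winner}) holds. These nodes include face $i$.
\end{proof}

The runner-up in Claim~\ref{cl:m3} sometimes bids more than she would wish to pay. With five large buyers we can avoid this, by having two buyers other than $i$ hold the contests.

\begin{claim}\label{cl:m5}
For $m=5$ there is a valid prescription satisfying~(\ref{eq:mutual}) under which face $i$ penalises buyer~$i$, for each $i$.
\end{claim}
\begin{proof}
Call an endgame node {\em short} if its exposed buyers lie in $\{j,j+1,j+2\}$ for some $j$. At such a node use standard play with a priority ranking in which $\rho_j>\rho_{j+1}>\rho_{j+2}$. This is unambiguous, because only the order of the exposed buyers matters and any two such triples order their common members alike. A win by a keen buyer leads from a short node to a short node, so Lemma~\ref{lem:standard} applies.

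Say that an endgame node has {\em type $i$} if:
\begin{itemize}
\item[(i)] $g_i=1$, and buyers $i-1$ and $i+2$ are exposed;
\item[(ii)] if $i-2$ is exposed then $g_{i-1}\ge2$;
\item[(iii)] if $i+1$ is exposed then $g_{i+2}\ge2$.
\end{itemize}
Every node of face $i$ has type $i$. By (i), a node of type $i$ is not short. Nor can it have a second type. If it had type $i+1$, then condition (ii) for that type would give $g_i\ge2$. If it had type $i+2$, then $i+1$ would be exposed and $g_{i+2}=1$, contrary to (iii). Types $i-1$ and $i-2$ are excluded by exchanging the roles of the two types.

At a node $\x$ of type $i$, hold a contest. The winner $w$ is $i-2$ if she is exposed, and $i-1$ otherwise. The runner-up $r$ is $i+1$ if she is exposed, and $i+2$ otherwise. We show by induction on $t$ that $\x$ penalises $i$ and satisfies (\ref{eq:winner}) and~(\ref{eq:runner}). All the $g_j$ below are evaluated at $\x$.

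The child $\x+\e_w$ has type $i$ unless $w=i-1$ and $g_w=1$. In that case its exposed buyers lie in $\{i,i+1,i+2\}$, so it is short with victim $i$. Either way it penalises $i$, and hence so does $\x$. In particular, $\delta_w(\x+\e_w)=g_w-1$ and $\delta_r(\x+\e_w)=g_r$.

The child $\x+\e_r$ has type $i$ unless $r=i+2$ and $g_r=1$. In that case its exposed buyers lie in $\{i-2,i-1,i\}$, so it is short with victim $w$. There $w$ has shortfall $4\ge g_w$, and $r$ has shortfall zero. Either way $\delta_w(\x+\e_r)\ge g_w$ and $\delta_r(\x+\e_r)=g_r-1$. This gives (\ref{eq:winner}) and~(\ref{eq:runner}).
\end{proof}

\subsection{An Inefficient Equilibrium}

\begin{proof}[Proof (of Theorem~\ref{thm:collapse})]
For (a) and (b), start from the prescriptions of Claims~\ref{cl:m3} and~\ref{cl:m5}, respectively. We add three further groups of nodes.

First, consider the endgame nodes with $x_i\le2$ for all large $i$. Set the price to zero. Let a large buyer with $x_i\le1$ win if there is one, and let buyer~$1$ win otherwise. The runner-up is any other large buyer. We claim that
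\[
\delta_i(\x)=2x_i-2\qquad\text{and}\qquad\delta_i(\x+\e_i)=2x_i\qquad\text{for all large }i .
\]
Use induction on $t$. If $x_i\le1$, the second equation is the induction hypothesis. If $x_i=2$, it holds because $\x+\e_i$ lies on face $i$. The first equation for the winner follows, since she pays nothing. For the other buyers it is inherited from $\x+\e_w$, unless every large buyer has two items. In that case $\x+\e_w$ lies on face $1$, and (\ref{eq:penalty}) gives them shortfall $2$, as required. The two equations together say that (E2) holds with equality. At the first endgame node, each large buyer therefore has utility $8+2=10$.

Second, at nodes where $x_0<T-t_0$ and some large buyer holds an item, use standard play with the laggard ranking.

Third, at nodes where $x_0<T-t_0$ and no large buyer holds an item, let buyer~$0$ win at price zero, with any runner-up. Each large buyer has utility $10$ at these nodes. If she took the item instead, then by Lemma~\ref{lem:standard} she would obtain at most $3+7=10$. So (E2) holds.

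The whole prescription is valid, and for $m=5$ it satisfies~(\ref{eq:mutual}) everywhere. Extend it to an equilibrium by Lemma~\ref{lem:extend}. The large buyers win only $t_0$ items, so $\wel\le3t_0$, whereas $\opt\ge2T$. The efficiency is at most $(12m-6)/T$, which proves (a) and (b).

For (c), take $m=2$ and use the same three groups of nodes. When play passes from the first group to face $i$, continue by standard play with the priority ranking that puts buyer~$i$ highest. This is permitted because outcomes may now depend on the history. By Lemma~\ref{lem:standard}, this continuation penalises $i$ and satisfies~(\ref{eq:mutual}). The rest of the argument is unchanged, and gives efficiency at most $18/T$.
\end{proof}

\end{document}
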